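\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fac}{Fac}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\bdim}{\mathop{\mathbf{dim}}}
\begin{document}

\title{Harder--Narasimhan filtrations, almost $\tau$-rigid modules\\
and Demonet's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
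\maketitle

\begin{abstract}
A finite-dimensional algebra $A$ is {\it $E$-finite\/} if its
$g$-vector fan contains every lattice point. Demonet's conjecture says
that such an algebra is $\tau$-tilting finite. By recent work of
Mousavand and Paquette it implies the second brick-Brauer--Thrall
conjecture. We do not prove Demonet's conjecture in general. We prove
two theorems about all $E$-finite algebras, each of which gives both
conjectures under an extra hypothesis.

The first says that if $\theta$ lies outside the fan, then the general
module of weight $\theta$ has {\it infinitely many Harder--Narasimhan
slopes}, in a sense we make precise. The second says that
$\dim\Hom(X,X)+\dim\Hom(X,\tau X)\ge c(\dim X)^2$ for some $c>0$ and
{\it all\/} modules $X$. It rests on an approximation theorem: $X$
differs from a $\tau$-rigid module by subquotients of dimension at most
$2\dim A\,\sqrt{\dim\Hom(X,\tau X)}$.
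\end{abstract}

\section{Introduction}
\label{s1}

Let $A$ be a basic finite-dimensional algebra with $n$ simple modules
over an algebraically closed field $\K$. The two-term presilting
complexes of $A$ define a fan in $\R^n$, the {\it $g$-vector fan}. It
covers $\R^n$ exactly when $A$ is {\it $\tau$-tilting finite}, or
equivalently has finitely many {\it bricks} \cite{Asai,DIJ}. One calls
$A$ {\it $E$-finite\/} if the fan contains $\Z^n$. Demonet
\cite[Question 3.49]{Demo} asked whether every $E$-finite algebra is
$\tau$-tilting finite, and the positive answer is now known as {\it
Demonet's conjecture}.

The {\it second brick-Brauer--Thrall conjecture\/} says that an algebra
with infinitely many bricks has infinitely many bricks of one
dimension. It holds for special biserial algebras \cite{STV}, for
instance, and Pfeifer \cite{Pfei} related a stable version of it to
Demonet's question. Mousavand and Paquette \cite{MoPa3} have now shown
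that an algebra which is not $E$-finite has infinitely many stable
modules of one dimension vector. So a counterexample to either
conjecture must be $E$-finite and $\tau$-tilting infinite. Its fan
misses some rays, and all of them are irrational.

The closest earlier result on such algebras is the {\it
$\tau$-convergence\/} criterion of Mousavand and Paquette \cite{MoPa1},
recalled in \cite[\S 1]{MoPa3}. It says that an $E$-finite algebra has
no infinite family of indecomposable $\tau$-rigid modules whose
endomorphism algebras grow subquadratically. They also show
\cite{MoPa2} that an algebra with infinitely many bricks has infinitely
many bricks $B$ with $\Hom(B,\tau B)\ne0$.

This paper falls short of settling Demonet's conjecture. We prove that
an $E$-finite, $\tau$-tilting infinite algebra must have both of the
following properties.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(a)] For every $\theta\in\R^n$ outside the fan, there are
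indecomposable $\tau$-rigid modules with arbitrarily long
Harder--Narasimhan filtrations for the slope $\theta(X)/\dim X$.
\item[(b)] There is $c>0$ with $\dim\Hom(X,X)+\dim\Hom(X,\tau X)\ge
c(\dim X)^2$ for all modules $X$.
\end{itemize}
Thus both conjectures hold for every algebra on which (a) or (b) fails.
Property (b) removes the hypothesis of $\tau$-rigidity from the
$\tau$-convergence criterion. It also shows that in a counterexample,
$\Hom(B,\tau B)$ has quadratic size for {\it every\/} large brick $B$.

Section \ref{s2} collects what we need on stability and projective
presentations. In \S\ref{s3} we show that the dimension vectors of
torsion-free quotients of $\tau$-rigid modules are linear functions of
the $g$-vector near any given ray, within the rational span of that
ray. Section \ref{s4} uses this to prove a sharper form of (a). Section
\ref{s5}, which is independent of \S\ref{s3}--\S\ref{s4}, proves the
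approximation theorem and deduces (b). The consequences for the two
conjectures are in \S\ref{s6}.

\section{Background material}
\label{s2}

Modules are finite-dimensional left $A$-modules, and $\hom(X,Y)$ means
$\dim\Hom_A(X,Y)$. We write $e_1,\ldots,e_n$ for a complete set of
primitive orthogonal idempotents, $P(i)=Ae_i$ and $I(i)$ for the
indecomposable projectives and injectives, $D$ for the $\K$-dual, and
$\tau$ for the Auslander--Reiten translation. The dimension vector of
$X$ is $\bdim X=(\dim e_iX)_{i=1}^n$. For $\theta\in\R^n$ we set
$\theta(X)=\theta\cdot\bdim X$. Put $\delta=(1,\ldots,1)$, so that
$\delta(X)=\dim X$. Inequalities in $\R^n$ are componentwise.

\subsection{Slopes and torsion classes}
\label{s21}

\begin{dfn} For $\theta\in\R^n$ and $X\ne0$, the {\it slope\/}of $X$ is $\mu_\theta(X)=\theta(X)/\dim X$. We call $X$ {\it
$\mu_\theta$-semistable\/} if no nonzero submodule has greater slope.
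Write $\T_\theta$ for the class of modules $X$ with $\theta(Y)>0$ for
all nonzero quotients $Y$ of $X$. It is closed under quotients and
extensions, so each $X$ has a largest submodule $t_\theta X$ in
$\T_\theta$.
\end{dfn}

The next theorem is a case of Rudakov \cite[Th.~2]{Ruda};see also
Joyce \cite[Th.~4.4]{Joyc}.

\begin{thm} Every module $X$ has a unique {\bf Harder--Narasimhan
filtration} $0=X_0\subset\cdots\subset X_l=X$, whose factors are
nonzero and $\mu_\theta$-semistable with strictly decreasing slopes.
\label{thmHN}
\end{thm}

We call these slopes the {\it HN slopes\/} of $X$. The HN slopes of a
direct sum are those of its summands taken together.

Let $s\in\R$, and suppose that exactly the first $j$ factors have slope
greater than $s$. Then $X_j\in\T_{\theta-s\delta}$, and every nonzero
submodule of $X/X_j$ has slope at most $s$. Hence
\begin{equation}
t_{\theta-s\delta}X=X_j.
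\label{eq1}
\end{equation}
The case $s=0$ and the definition of $\T_\theta$ give, for all
$\eta,\eta'\in\R^n$,
\begin{equation}
\eta(X/t_\eta X)\le0,\qquad\text{and}\qquad
\T_\eta\subseteq\T_{\eta'}\text{ if $\eta\le\eta'$.}
\label{eq2}
\end{equation}

\subsection{Presentations and the $g$-vector fan}
\label{s22}

This material comes from Adachi, Iyama and Reiten \cite{AIR} and
Derksen and Fei \cite{DeFe}.

\begin{dfn} A {\it presentation\/} is a morphism $\sigma:P^-\to P^+$ of
projective modules. Its {\it class\/} $[\sigma]\in\Z^n$ has $i$th entry
the multiplicity of $P(i)$ in $P^+$ minus that in $P^-$. For a module
$X$, define $E(\sigma,X)$ by the exact sequence
\begin{equation}
0\to\Hom(\Coker\sigma,X)\to\Hom(P^+,X)\to\Hom(P^-,X)\to E(\sigma,X)\to0.
\label{eq3}
\end{equation}
We call $\sigma$ {\it presilting\/} if $E(\sigma,\Coker\sigma)=0$, and
we call $g\in\Z^n$ {\it rigid\/} if it is the class of a presilting
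presentation. The algebra $A$ is {\it $E$-finite\/} if all $g\in\Z^n$
are rigid. The support $\vert\Sigma\vert\subseteq\R^n$ of the {\it
$g$-vector fan\/} is the union of the cones
$\sum_j\R_{\ge0}[\sigma_j]$ with $\bigoplus_j\sigma_j$ presilting.
\end{dfn}

The cokernel of a presilting presentation is {\it $\tau$-rigid}, that
is, it satisfies $\Hom(M,\tau M)=0$. Conversely, the minimal projective
presentation of a $\tau$-rigid module is presilting \cite[\S 3]{AIR}. A
$\tau$-rigid module has at most $n$ nonisomorphic indecomposable
summands \cite[\S 1]{AIR}.

The group $\Aut(P^-)\times\Aut(P^+)$ acts on $\Hom(P^-,P^+)$. The
derivative of the orbit map at $\sigma$ is $(u,v)\mapsto v\sigma-\sigma
u$, and its cokernel is $E(\sigma,\Coker\sigma)$. So the presilting
elements of $\Hom(P^-,P^+)$, if there are any, form a single dense open
orbit. A general morphism $P\oplus P^-\to P\oplus P^+$ is isomorphic to
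one of the form $\mathrm{id}_P\oplus\sigma$, so we may cancel common
summands of $P^-$ and $P^+$.

\begin{dfn} For $g\in\Z^n$ put
$P^\pm(g)=\bigoplus_iP(i)^{\max(\pm g_i,0)}$. If $g$ is rigid, choose
$\sigma_g$ in the dense orbit of $\Hom(P^-(g),P^+(g))$, and set
$M_g=\Coker\sigma_g$. Every presilting presentation of class $g$ has
cokernel isomorphic to $M_g$, and $\sigma_{mg}\cong\sigma_g^{\oplus m}$
for $m\ge1$.
\end{dfn}

The following lemma is known \cite{BST,Fei,Yuri}. We include the short
proof. Here $\Fac M$ is the class of quotients of finite direct sums of
copies of $M$.

\begin{lem} Let $g$ be rigid and $X$ be a module. Then:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[{\rm(i)}] if $X\in\Fac M_g$ then $E(\sigma_g,X)=0$ and
$\hom(M_g,X)=g(X)$;
\item[{\rm(ii)}] $t_gX$ is the sum of the images of all morphisms
$M_g\to X$, so that $\T_g=\Fac M_g$; and
\item[{\rm(iii)}] $\hom(M_g,X)$ is the maximum of $g(Y)$ over all
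submodules $Y\subseteq X$.
\end{itemize}
\label{lem21}
\end{lem}

\begin{proof} The functor $E(\sigma_g,-)$ is right exact and vanishes on
$M_g$. With \eqref{eq3} this gives (i).

Let $X'$ be the sum in (ii). Each nonzero quotient $Y$ of $X'$ has
$g(Y)=\hom(M_g,Y)>0$, so $X'\in\T_g$. The map
$\Hom(M_g,X)\to\Hom(M_g,X/X')$ is zero, and it is surjective as
$E(\sigma_g,X')=0$. Thus $\Hom(M_g,X/X')=0$, and \eqref{eq3} gives
$g(Y)\le0$ for all $Y\subseteq X/X'$. Hence $X'=t_gX$.

For (iii), if $Y\subseteq X$ then
$g(Y)\le\hom(M_g,Y)\le\hom(M_g,X)=\hom(M_g,X')=g(X')$.
\end{proof}

We quote two deeper results. The first combines Demonet, Iyama and Jasso
\cite{DIJ} with Asai \cite{Asai}. The second is Mousavand and Paquette
\cite[Th.~A]{MoPa3}.

\begin{thm} The following are equivalent: $A$ is $\tau$-tilting finite,
that is, it has finitely many indecomposable $\tau$-rigid modules; $A$
has finitely many bricks, that is, modules $B$ with $\End(B)=\K$; and
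$\vert\Sigma\vert=\R^n$.
\label{thmfin}
\end{thm}

\begin{thm} If $A$ is not $E$-finite, then for some $\eta\in\Z^n$ there
are infinitely many nonisomorphic $\eta$-stable bricks with the same
dimension vector. Here $B$ is $\eta$-stable if $\eta(B)=0$ and
$\eta(Y)<0$ for all $0\ne Y\subsetneq B$.
\label{thmMP}
\end{thm}

\section{Linearity near a ray}
\label{s3}

\begin{dfn} Fix $0\ne\theta\in\R^n$, and let $V_\theta$ be the smallest
subspace of $\R^n$ which is defined over $\Q$ and contains $\theta$. A
statement holds {\it for all $g$ near $\theta$\/} if it holds for all
$g\in U\cap\Z^n$, for some open convex cone $U$ in $V_\theta$ containing
$\theta$.
\end{dfn}

Note that a rational linear map which vanishes at $\theta$ vanishes on
all of $V_\theta$.

\subsection{Integer-valued concave functions}
\label{s31}

The next lemma uses a Diophantine approximation argument which is
familiar from proofs of finite generation in birational geometry
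\cite{CaLa,HaMc}.

\begin{lem} Let $U$ be an open convex cone in $V_\theta$ containing
$\theta$. Suppose $f:U\cap\Z^n\to\Z$ satisfies $f(g+g')\ge f(g)+f(g')$,
and $f(mg)=mf(g)$ for integers $m\ge1$. Then there is a rational linear
form $\ell$ on $V_\theta$ with $f(g)=\ell(g)$ for all $g$ near $\theta$.
\label{lem31}
\end{lem}

\begin{proof} By homogeneity $f$ extends to a concave function on
$U\cap\Q^n$. On a rational simplex in $U$ it is bounded below by its
least value at a vertex. So it is locally Lipschitz, and extends to a
concave, positively homogeneous function on $U$. Hence there are
$C,\rho>0$ such that for $t\ge1$ and $u\in V_\theta$ with $\vert
u\vert<\rho$, we have $t\theta+u\in U$ and
\begin{equation}
\vert f(t\theta+u)-tf(\theta)\vert\le C\vert u\vert.
\label{eq4}
\end{equation}

Let $W\subseteq V_\theta\times\R$ be the smallest rational subspace
containing $w=(\theta,f(\theta))$. By Kronecker's theorem, the vectors
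$z-tw$ with $z\in W\cap\Z^{n+1}$ and $t\ge1$ are dense in $W$. So we can
choose finitely many such vectors $u_j=z_j-t_jw$, each of length less
than $\min(\rho,1/(C+1))$, and numbers $b_j>0$ with $\sum_jb_ju_j=0$.
Then $w=\sum_jc_jz_j$ with all $c_j>0$.

Write $z_j=(g_j,y_j)$. By \eqref{eq4} we have $g_j\in U$ and $\vert
f(g_j)-y_j\vert\le(C+1)\vert u_j\vert<1$. Both numbers are integers, so
$f(g_j)=y_j$. Therefore
\begin{equation}
\textstyle\theta=\sum_jc_jg_j\qquad\text{and}\qquad
f(\theta)=\sum_jc_jf(g_j).
\label{eq5}
\end{equation}

As $f$ is concave and homogeneous, there is a linear form $\ell$ on
$V_\theta$ with $\ell\ge f$ on $U$ and $\ell(\theta)=f(\theta)$.
Equation \eqref{eq5} forces $\ell(g_j)=f(g_j)$ for all $j$. Concavity
then gives $f=\ell$ on the cone generated by the $g_j$. The $g_j$ span a
rational subspace containing $\theta$, so they span $V_\theta$. Thus
$\ell$ is rational. As all $c_j>0$, the point $\theta$ lies in the
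interior of this cone in $V_\theta$.
\end{proof}

\subsection{Torsion-free quotients}
\label{s32}

\begin{prop} Suppose $A$ is $E$-finite, and let $h\in\Q^n$. Then there
is a rational linear map $D_h:V_\theta\to\R^n$ with
$\bdim(M_g/t_hM_g)=D_h(g)$ for all $g$ near $\theta$.
\label{prop31}
\end{prop}

\begin{proof} Rescaling $h$ does not change $\T_h$, so take $h\in\Z^n$,
and write $\sigma_h:Q^-\to Q^+$. Fix $i$. For any presentation
$\sigma:P^-\to P^+$, with cokernel $M$, put
\begin{equation*}
Y=\bigl(\Hom(Q^+,P^+)\oplus\Hom(Q^-,P^-)\bigr)\otimes_\K e_iQ^+
\;\oplus\;e_iP^-.
\end{equation*}
Define linear maps $\alpha_\sigma:Y\to\Hom(Q^-,P^+)\otimes_\K e_iQ^+$
and $\beta_\sigma:Y\to e_iP^+$ by
\begin{align*}
\alpha_\sigma\bigl((u,v)\otimes x,y\bigr)&=(u\sigma_h-\sigma v)\otimes x,\\
\beta_\sigma\bigl((u,v)\otimes x,y\bigr)&=u(x)+\sigma(y).
\end{align*}
Pairs $(u,v)$ with $u\sigma_h=\sigma v$ induce morphisms $M_h\to M$, and
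all morphisms arise in this way. So by Lemma \ref{lem21}(ii),
$\beta_\sigma(\Ker\alpha_\sigma)$ is the preimage of $e_i(t_hM)$ in
$e_iP^+$. Hence
\begin{equation}
\dim e_i(M/t_hM)=\dim e_iP^+-\rk(\alpha_\sigma,\beta_\sigma)
+\rk\alpha_\sigma,
\label{eq6}
\end{equation}
where $(\alpha_\sigma,\beta_\sigma)$ maps $Y$ to the direct sum of the
two targets.

Let $r(\sigma)$ be either of the ranks in \eqref{eq6}. It is invariant
under isomorphism, additive on direct sums, and lower semicontinuous on
each $\Hom(P^-,P^+)$. As $\sigma_g$ has a dense orbit, $r(\sigma_g)$ is
the maximum of $r$ on $\Hom(P^-(g),P^+(g))$.

A coordinate which vanishes at $\theta$ vanishes on $V_\theta$. So there
is an open convex cone $U\ni\theta$ in $V_\theta$ on which each
coordinate has constant sign. For $g,g'\in U\cap\Z^n$ we then have
$P^\pm(g+g')=P^\pm(g)\oplus P^\pm(g')$, and so
\begin{equation*}
r(\sigma_{g+g'})\ge r(\sigma_g\oplus\sigma_{g'})
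=r(\sigma_g)+r(\sigma_{g'}).
\end{equation*}
Also $r(\sigma_{mg})=mr(\sigma_g)$. By Lemma \ref{lem31}, $r(\sigma_g)$
is a rational linear function of $g$ near $\theta$. So is $\dim
e_iP^+(g)$, and the proposition follows from \eqref{eq6}.
\end{proof}

\section{Harder--Narasimhan filtrations outside the fan}
\label{s4}

Here is our first main result. The HN factors it produces take up a
fixed proportion of $M_g$ for all $g$ near $\theta$. In this sense the
general module of weight $\theta$ has infinitely many HN slopes.

\begin{thm} Suppose $A$ is $E$-finite and
$\theta\in\R^n\setminus\vert\Sigma\vert$. Then for infinitely many
integers $k\ge0$ there is $\epsilon_k>0$ with the following property.
For all $g$ near $\theta$, the Harder--Narasimhan factors of $M_g$ for
$\mu_\theta$ with slopes in $(2^{-k-2},2^{-k}]$ have total dimension at
least $\epsilon_k\vert g\vert$.

In particular, the number of HN slopes for $\mu_\theta$ is unbounded on
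the indecomposable $\tau$-rigid modules.
\label{thmA}
\end{thm}

\begin{proof} For $k\ge0$ choose $h_k\in\Q^n$ with
\begin{equation}
\theta-2^{-k}\delta\le h_k\le\theta-2^{-k-1}\delta.
\label{eq7}
\end{equation}
Write $t_k=t_{h_k}$, and let $D_k=D_{h_k}$ be as in Proposition
\ref{prop31}. By \eqref{eq2} we have $t_kX\subseteq t_{k+1}X$ for all
$X$, so $D_k(\theta)\ge D_{k+1}(\theta)$ by continuity.

We shall show that the sequence $D_k(\theta)$ is not eventually
constant. Suppose for a contradiction that $D_k(\theta)=D_l(\theta)$ for
all $k\ge l$. Define a rational quadratic form $q$ on $V_\theta$ by
$q(x)=x\cdot D_l(x)$.
\smallskip

\noindent{\bf Step 1.} {\it We have $q(\theta)\le0$.}

By \eqref{eq2}, $h_k\cdot D_k(g)=h_k(M_g/t_kM_g)\le0$ for all $g$ near
$\theta$. So $h_k\cdot D_k(\theta)\le0$ by continuity. For $k\ge l$ this
says that $h_k\cdot D_l(\theta)\le0$. Letting $k\to\infty$ gives
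$q(\theta)\le0$.
\smallskip

\noindent{\bf Step 2.} {\it We have $M_g\in\T_{h_l}$ for all $g$ near
$\theta$.}

Lemma \ref{lem21}(i) shows that for all $g$ near $\theta$,
\begin{equation}
q(g)=g(M_g/t_lM_g)=\hom(M_g,M_g/t_lM_g)\ge0.
\label{eq8}
\end{equation}
So $q\ge0$ on a neighbourhood of $\theta$ in $V_\theta$. By Step 1,
$\theta$ is a local minimum of $q$, and therefore lies in the radical of
the symmetric bilinear form of $q$. This radical is a rational subspace,
so it is all of $V_\theta$, and $q=0$. Now \eqref{eq8} shows that the
projection $M_g\to M_g/t_lM_g$ is zero, so that $M_g=t_lM_g$.
\smallskip

\noindent{\bf Step 3.} {\it We have $\theta\in\vert\Sigma\vert$.}

Each coordinate of $\theta-h_l$ is strictly positive. So every $g'$ near
$\theta$ has a positive multiple which is $\ge h_l$. By \eqref{eq2} and
Lemma \ref{lem21}(ii), this gives
$\T_{h_l}\subseteq\T_{g'}=\Fac M_{g'}$. Step 2 and Lemma
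\ref{lem21}(i) now imply that $E(\sigma_{g'},M_g)=0$ for all $g,g'$ near
$\theta$. Choose $g_1,\ldots,g_r$ near $\theta$ which generate a cone
containing $\theta$. Then $\bigoplus_j\sigma_{g_j}$ is presilting, so
$\theta\in\vert\Sigma\vert$.
\smallskip

Step 3 contradicts our hypothesis. So there are infinitely many $k$ with
$\delta\cdot(D_k(\theta)-D_{k+1}(\theta))>0$. For each of them there is
$\epsilon_k>0$ such that $\dim(t_{k+1}M_g/t_kM_g)\ge\epsilon_k\vert
g\vert$ for all $g$ near $\theta$. By \eqref{eq7},
\begin{equation*}
t_{\theta-2^{-k}\delta}M_g\subseteq t_kM_g\subseteq t_{k+1}M_g
\subseteq t_{\theta-2^{-k-2}\delta}M_g.
\end{equation*}
With \eqref{eq1} this proves the first part.

Given $L\ge1$, take $nL$ of these integers $k$, any two differing by at
least 2. Take $g\ne0$ near enough to $\theta$ for the first part to
apply to all of them. Then $M_g$ has at least $nL$ HN slopes. It has at
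most $n$ nonisomorphic indecomposable summands, so one of these has at
least $L$ HN slopes.
\end{proof}

\section{Almost $\tau$-rigid modules}
\label{s5}

Throughout this section we write $a=\dim A$.

\subsection{A lemma on spaces of matrices}
\label{s51}

The proof of the next lemma is the usual passage to a Borel-fixed limit,
as in the theory of generic initial ideals.

\begin{lem} Let $X,N$ be finite-dimensional vector spaces, let
$W\subseteq\Hom_\K(X,N)$ be a subspace, and put
$k=\lfloor\sqrt{\dim W}\rfloor$. Then there are $x_1,\ldots,x_k\in X$
and $\psi_1,\ldots,\psi_k\in DN$ such that the only $f\in W$ with
$f(x_j)=0$ and $\psi_j\circ f=0$ for all $j$ is $f=0$.
\label{lem51}
\end{lem}

\begin{proof} Choose bases of $X$ and $N$, and let $E_{ij}$ be the
matrix units. Let $S$ be the span of the $E_{ij}$ with $i,j>k$. It
consists of the matrices which vanish in the first $k$ rows and the
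first $k$ columns. So it is enough to find $\gamma\in\GL(X)\times\GL(N)$
with $\gamma W\cap S=0$. (If a basis has fewer than $k$ elements, we pad
the lists $x_j$ or $\psi_j$ with zeros.)

Take the Borel subgroup of $\GL(X)\times\GL(N)$ which moves each
$E_{ij}$ within the span of the $E_{i'j'}$ with $i'\le i$ and $j'\le j$.
By the Borel fixed point theorem, it fixes a point $W_0$ in the closure
of the orbit of $W$ in the Grassmannian. The $E_{ij}$ have distinct
torus weights, so $W_0$ is spanned by matrix units. If $E_{ij}\in W_0$
then $E_{i'j'}\in W_0$ for all $i'\le i$ and $j'\le j$, so that
$ij\le\dim W<(k+1)^2$. Hence $W_0\cap S=0$. This is an open condition on
$W_0$, so it holds for some $\gamma W$.
\end{proof}

\subsection{Approximation by $\tau$-rigid modules}
\label{s52}

\begin{thm} Let $X$ be a module whose minimal projective presentation
has rigid class, as is automatic if $A$ is $E$-finite. Then there are a
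$\tau$-rigid module $M$, a module $Y$, and surjections $X\to Y$ and
$M\to Y$ whose kernels both have dimension at most
\begin{equation*}
r=2a\bigl\lfloor\sqrt{\hom(X,\tau X)}\bigr\rfloor.
\end{equation*}
\label{thmapp}
\end{thm}

\begin{proof} Let $\sigma:P^-\to P^+$ be the minimal presentation of
$X$, and put $P^\vee=\Hom_A(P^-,A)$. By definition $\tau X$ is a
submodule of $DP^\vee$. So every linear form on $\tau X$ is evaluation
at some element of $P^\vee$.

For any module $Z$ we have $\Hom(P^-,Z)=P^\vee\otimes_AZ$, where
$\psi\otimes z$ is the morphism $p\mapsto\psi(p)z$. Its image has
dimension at most $a$. Dualizing \eqref{eq3} gives the standard
isomorphism
\begin{equation}
DE(\sigma,X)\cong\Hom(X,\tau X),
\label{eq9}
\end{equation}
under which $f:X\to\tau X$ takes the value $f(x)(\psi)$ on the class of
$\psi\otimes x$.

Apply Lemma \ref{lem51} to $W=\Hom(X,\tau X)$. Lift the resulting $x_j$
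to $\tilde x_j\in P^+$, and regard the $\psi_j$ as elements of $P^\vee$.
Define a subspace of $\Hom(P^-,P^+)$ by
\begin{equation*}
S=\Bigl\{\textstyle\sum_{j=1}^k(\phi_j\otimes\tilde x_j+\psi_j\otimes y_j):
\phi_j\in P^\vee,\ y_j\in P^+\Bigr\}.
\end{equation*}
Every $z\in S$ has image of dimension at most $2ak=r$. If $f\in W$
annihilates the image of $S$ in $E(\sigma,X)$, then $f(x_j)=0$ and
$\psi_j\circ f=0$ for all $j$, so $f=0$. By \eqref{eq9}, $S$ therefore
maps onto $E(\sigma,X)$.

Now consider the morphism of smooth varieties
\begin{equation*}
\Aut(P^-)\times\Aut(P^+)\times S\longrightarrow\Hom(P^-,P^+),\qquad
(u,v,z)\longmapsto v(\sigma+z)u^{-1}.
\end{equation*}
By \S\ref{s22} and the previous paragraph, its derivative at $(1,1,0)$
is surjective. So its image is dense. As $[\sigma]$ is rigid, the
presilting elements of $\Hom(P^-,P^+)$ form a nonempty open set, which
is invariant under the group. Hence $\sigma+z$ is presilting for some
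$z\in S$.

Put $M=\Coker(\sigma+z)$ and $Y=P^+/(\im\sigma+\im z)$. Then $M$ is
$\tau$-rigid. Since $\im\sigma+\im z=\im(\sigma+z)+\im z$, both $X$ and
$M$ map onto $Y$, with kernels which are quotients of $\im z$.
\end{proof}

\subsection{A quadratic lower bound}
\label{s53}

We first treat $\tau$-rigid modules. The next result is the
$\tau$-convergence criterion of \cite{MoPa1}, in a form which allows
decomposable modules. We give a proof for completeness.

\begin{prop} If $A$ is $E$-finite, there is $c_0>0$ with $\hom(M,M)\ge
c_0(\dim M)^2$ for all $\tau$-rigid modules $M$.
\label{prop51}
\end{prop}

\begin{proof} For $x\in\R^n$ let $d_i(x)$ be the maximum of $x(Y)$ over
all submodules $Y\subseteq I(i)$. It is the maximum of finitely many
integral linear forms. Put $q(x)=\sum_ix_id_i(x)$. By Lemma \ref{lem21},
for all $g\in\Z^n$ we have
\begin{equation}
d_i(g)=\hom(M_g,I(i))=\dim e_iM_g\quad\text{and}\quad
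q(g)=\hom(M_g,M_g).
\label{eq10}
\end{equation}
Let $\Pi$ be the set of $x\in\R^n$ with $\sum_id_i(x)=1$ and all $\vert
x_i\vert\le a$. It is a finite union of rational polytopes, on each of
which $q$ is a rational quadratic form. By \eqref{eq10} and homogeneity,
$q$ is positive at every rational point of $\Pi$.

A rational quadratic form attains its minimum on a rational polytope at
a rational point. To see this, take a minimum point, lying in the
relative interior of a face $F$. The critical points of the form on the
affine hull of $F$ make up a nonempty rational affine subspace, on which
the form is constant. Rational points are dense in this subspace, so one
of them lies in $F$. Hence $c_0=\min_\Pi q$ is positive.

Let $M\ne0$ be $\tau$-rigid, with minimal presentation $P^-\to P^+$ of
class $g$, so that $M\cong M_g$. Then $P^+$ has at most $\dim M$
indecomposable summands, and $P^-$ has at most $\dim P^+\le a\dim M$.
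Thus $g/\dim M\in\Pi$, and the result follows from \eqref{eq10}.
\end{proof}

Here is our second main result.

\begin{thm} If $A$ is $E$-finite, there is $c>0$ such that every module
$X$ satisfies
\begin{equation*}
\hom(X,X)+\hom(X,\tau X)\ge c(\dim X)^2.
\end{equation*}
\label{thmB}
\end{thm}

\begin{proof} Let $d=\dim X>0$, and suppose that $\hom(X,X)+\hom(X,\tau
X)\le\epsilon d^2$, where $\epsilon>0$ and $b=2a\sqrt\epsilon\le1$. We
shall bound $\epsilon$ from below.

Take $M,Y,r$ from Theorem \ref{thmapp}, so that $r\le bd$. Let $K_X$ and
$K_M$ be the kernels of $X\to Y$ and $M\to Y$. Then $d-r\le\dim M\le
d+r$. The two short exact sequences give
\begin{align*}
\hom(M,M)&\le\hom(M,Y)+\hom(M,K_M)\le\hom(M,Y)+r(d+r),\\
\hom(M,Y)&\le\hom(Y,Y)+\hom(K_M,Y)\le\hom(X,Y)+rd,\\
\hom(X,Y)&\le\hom(X,X)+\dim\Ext^1(X,K_X)\le\hom(X,X)+ard.
\end{align*}
In the last line we use that the first syzygy of $X$ has dimension at
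most $ad$. Combining these with Proposition \ref{prop51} and dividing by
$d^2$ yields
\begin{equation*}
c_0(1-b)^2\le\epsilon+b(a+2+b).
\end{equation*}
As $\epsilon\to0$ the left hand side tends to $c_0>0$ and the right hand
side tends to $0$. So $\epsilon$ is at least a positive constant
depending only on $A$.
\end{proof}

\section{Consequences for the conjectures}
\label{s6}

\begin{cor} Let $A$ be $\tau$-tilting infinite, and suppose that one of
the following holds.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[{\rm(i)}] For some $\theta\notin\vert\Sigma\vert$, the
indecomposable $\tau$-rigid modules have boundedly many HN slopes for
$\mu_\theta$.
\item[{\rm(ii)}] There are bricks $B_j$ of dimensions $d_j\to\infty$
with $\hom(B_j,\tau B_j)=o(d_j^2)$.
\item[{\rm(iii)}] There are bricks $B_j$ of dimensions $d_j\to\infty$
with $\dim\Ext^1(B_j,B_j)=o(d_j^2)$, whose second syzygies satisfy
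$\dim\Omega^2B_j=o(d_j)$.
\end{itemize}
Then the $g$-vector fan of $A$ misses a lattice point. Also, for some
$\eta\in\Z^n$ there are infinitely many nonisomorphic $\eta$-stable
bricks with the same dimension vector.
\label{cor6}
\end{cor}

\begin{proof} By Theorem \ref{thmMP} it is enough to show that $A$ is
not $E$-finite. In case (i) this follows from Theorem \ref{thmA}, and in
case (ii) from Theorem \ref{thmB}.

If $\sigma$ is the minimal presentation of $X$, restriction to
$\Ker\sigma=\Omega^2X$ gives an exact sequence
\begin{equation*}
0\longrightarrow\Ext^1(X,X)\longrightarrow E(\sigma,X)\longrightarrow
\Hom(\Omega^2X,X).
\end{equation*}
By \eqref{eq9}, it follows that $\hom(X,\tau X)\le\dim\Ext^1(X,X)+\dim
X\cdot\dim\Omega^2X$. So (iii) implies (ii).
\end{proof}

We end with three remarks.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item By Theorem \ref{thmfin}, a $\tau$-tilting infinite algebra always
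has some $\theta\notin\vert\Sigma\vert$. So $A$ is $\tau$-tilting finite
if and only if it is $E$-finite and, for each $\theta$, its
$\tau$-rigid modules have Harder--Narasimhan filtrations of bounded
length.
\item Stable modules over a quotient $A/I$ are stable over $A$, after
extending the weight by zero. So for the last conclusion of Corollary
\ref{cor6} it is enough that the hypotheses hold for some quotient of
$A$, with $\tau$, $\Ext^1$ and $\Omega$ computed over that quotient.
\item To prove Demonet's conjecture in full, it would be enough to show
that the decreasing sequence $D_k(\theta)$ in the proof of Theorem
\ref{thmA} is always eventually constant. We have not been able to show
this.
\end{itemize}

\end{document}
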